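\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Tor{\operatorname{Tor}}
\newcommand\reg{\operatorname{reg}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\BB{\mathbb B}
\newcommand\CC{\mathcal C}
\newcommand\OO{\mathcal O}
\newcommand\EE{\mathcal E}
\newcommand\GG{\mathcal G}
\newcommand\TT{\mathcal T}
\newcommand\KK{\mathcal K}

\begin{document}
\title[Betti numbers of curves of maximal regularity]{The Betti numbers of projective curves of maximal regularity}
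\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CC\subset\PP^r_K$, $r\ge4$, be a curve of maximal regularity and of degree $d\ge r+2$. Brodmann and Schenzel estimated its Betti numbers for $d\le 2r-3$. We attach to $\CC$ a triple of integers $(a,b,c)$, its type, and compute all graded Betti numbers of $\CC$ from the type for $d\le 3r-3$, in any characteristic. This range is optimal: in each degree $d\ge 3r-2$ there are two curves of the same type with different Betti numbers. Our formulas remain valid in all degrees if $a\le r-1$. With no restriction on degree or type, we compute the linear strand of the resolution and decide when the union of $\CC$ with its extremal secant line is arithmetically Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the minimal free resolutions of the curves for which the regularity bound of Gruson, Lazarsfeld and Peskine is an equality.

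Let $K$ be an algebraically closed field and let $\CC\subset\PP^r_K$, $r\ge4$, be a non-degenerate integral curve of degree $d\ge r+2$. By \cite{GLP} one has $\reg\CC\le d-r+2$. We assume throughout that $\CC$ is of {\sl maximal regularity}, that is, that equality holds. Then $\CC$ is smooth and rational and has a $(d-r+2)$-secant line $\LL$ (cf.\ \cite{GLP}), which is unique (cf.\ \cite[Remark 3.1]{BS1}). Let $S$ be the homogeneous coordinate ring of $\PP^r_K$, let $I\subset S$ be the ideal of $\CC$, and put
\[
\beta_{i,j}:=\dim_K\Tor^S_i(K,S/I)_{i+j}.
\]

Brodmann and Schenzel reduced the study of these numbers to that of $\CC\cup\LL$ in \cite{BS1}. In \cite[Theorems 1.2 and 3.2]{BS2} they treat the range $d\le 2r-3$. There, for $i\ge1$, only the rows $j=1,2,d-r+1$ occur, and $\beta_{i,2}=0$ for $i\le 2r-d-2$. This determines $\beta_{i,1}$ for $i\le 2r-d-1$; for larger $i$ they give upper bounds. Later, Brodmann, Lee, Park and Schenzel showed that $\CC\cup\LL$ is not arithmetically Cohen--Macaulay if $d\ge3r-3$ (cf.\ \cite[Section 2]{BLPS}). Lee and Park \cite{LP} computed the Betti numbers of the divisors on the scroll $S(1,r-2)$, and so those of the curves $\CC$ which lie on it.

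We shall replace the estimates by exact values. The restricted tangent bundle of $\CC\simeq\PP^1_K$ splits as
\[
T_{\PP^r}|_\CC\simeq\OO(d+1)^{r-2}\oplus\OO(d+a)\oplus\OO(d+b),\qquad 1\le a\le b,\quad a+b=d-r+2.
\]
A third integer $c$ with $1\le c\le a$ is read off from a syzygy of the parametrization of $\CC$ (cf.\ Definition \ref{type}). We call $(a,b,c)$ the {\sl type} of $\CC$. The curves with $a=1$ lie on $S(1,r-2)$. We write $m_+:=\max\{m,0\}$. Our first result needs no bound on the degree (cf.\ Proposition \ref{union} and Theorems \ref{linear}, \ref{acm}).

\begin{theorem}\label{A}
\begin{itemize}
\item[(a)] For all $i\ge1$ we have
\[
\beta_{i,1}=i\tbinom{r-2}{i+1}+\big((r-a-i)_++(r-b-i)_+\big)\tbinom{r-2}{i-1}+(2r-d-1-i)_+\tbinom{r-2}{i-2}.
\]
\item[(b)] $\CC\cup\LL$ is arithmetically Cohen--Macaulay if and only if $b\le r-1$. This always holds if $d\le2r-2$. If $b\le r-1$, then for all $i\ge1$
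\[
\beta_{i,2}=\big((i+a+1-r)_++(i+b+1-r)_+\big)\tbinom{r-2}{i}+(i+d+2-2r)_+\tbinom{r-2}{i-1},
\]
$\beta_{i,d-r+1}=\binom{r-1}{i-1}$, and $\beta_{i,j}=0$ for $j\ne1,2,d-r+1$.
\end{itemize}
\end{theorem}

In particular, the vanishing range for $\beta_{i,2}$ found in \cite{BS2} is sharp for every curve considered there. The degree bound in \cite[Corollary 1.3]{BS2} is sharp too (cf.\ Corollary \ref{gens}):

\begin{corollary}\label{B}
The ideal $I$ is generated by quadrics and one further form if and only if $d\le 2r-3$.
\end{corollary}

If $b\ge r$, the Betti diagram may have many non-zero rows. Our main result covers this situation as well (cf.\ Theorems \ref{acm} and \ref{main}).

\begin{theorem}\label{C}
Assume that $d\le3r-3$ or, more generally, that $a\le r-1$. Then all graded Betti numbers of $\CC$ depend only on $r$ and the type of $\CC$. They are given by Theorem \ref{A} if $b\le r-1$, and by the explicit formula \eqref{formula} if $b\ge r$.
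\end{theorem}

One would like the type to determine the Betti numbers in all degrees. This is false, and the bound $3r-3$ is the exact limit (cf.\ Theorem \ref{sharp}).

\begin{theorem}\label{D}
For all $r\ge4$ and all $d\ge3r-2$ there are two curves of maximal regularity and degree $d$ in $\PP^r_K$ which have the same type but different graded Betti numbers.
\end{theorem}

For $a\ge r$ we do not compute the full diagram. We obtain its linear strand and a range of vanishing rows below the known last row.

Resolving a curve by means of a scroll which contains it is a method of Schreyer \cite{S}. The idea of imposing the syzygies of a parametrization one at a time, and of passing to a normalization, comes from the work of Kustin, Polini and Ulrich \cite{KPU} and of Madsen \cite{M} on Rees algebras. We also use Hermite reciprocity, described by symmetric polynomials as in \cite{AFPRW} and \cite{RS}. The two steps which make the computation for $b\ge r$ possible are a splitting of a Koszul complex (Lemma \ref{split}) and a rank formula which holds for all subspaces of binary forms, not only for general ones (Lemma \ref{rank}).

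\section{The Type of $\CC$ and the Scheme $\CC\cup\LL$}

\begin{notation}\label{not}
(A) We put $n:=r-2\ge2$ and $e:=d-n\ge4$. We set $\binom mk=0$ unless $0\le k\le m$. For a finitely generated graded module $M$ over a polynomial ring we put
\[
\beta_{i,j}(M):=\dim_K\Tor_i(K,M)_{i+j},\qquad \BB_M:=\sum_{i,j}\beta_{i,j}(M)X^iY^j .
\]
We abbreviate $\Tor_i(K,M)$ to $\Tor_i(M)$. Let $L\subset S$ be the ideal of $\LL$ and let $J:=I\cap L$.

(B) Let $B:=K[s,t]$ and $\OO:=\OO_{\PP^1}$. Fix an isomorphism $\PP^1_K\simeq\CC$ and let $f\in B_e$ define $\CC\cap\LL$. The space $Z:=L_1$ has dimension $n+1$, so it pulls back to $fB_n$. Write $V:=S_1=Kx\oplus Ky\oplus Z$ and let $g_1,g_2\in B_d$ be the pull-backs of $x,y$.

(C) Let $R:=B[x,y,z]$, bigraded by
\[
\deg s=\deg t=(0,1),\qquad \deg x=\deg y=(1,0),\qquad \deg z=(1,-n).
\]
With $\GG:=\OO x\oplus\OO y\oplus\OO(n)z$ we have
\[
R_{m,j}=\bigoplus_{k=0}^m z^kK[x,y]_{m-k}B_{j+kn}=H^0\big((\Sym^m\GG)(j)\big).
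\]
We write $R_{*,j}:=\bigoplus_mR_{m,j}$. Identifying $Z$ with $zB_n$ gives an epimorphism $S\to R_{*,0}$. Its kernel $I_0$ is the ideal of the scroll $S(0,0,n)$.

(D) Substituting $g_1,g_2,f$ for $x,y,z$ gives maps $R_{m,j}\to B_{md+j}$. Their kernels form a prime ideal $P\subset R$ with $z\notin P$. Thus
\begin{equation}\label{IJ}
(I/I_0)_m=P_{m,0},\qquad (J/I_0)_m=zP_{m-1,n}.
\end{equation}
\end{notation}

\begin{definition}\label{type}
The kernel of the epimorphism $(g_1,g_2,f):\GG\to\OO(d)$ is $\OO(-a)\oplus\OO(-b)$, where $a\le b$ and $a+b=e$. Let $F_1\in R_{1,a}$, $F_2\in R_{1,b}$ be the corresponding basis of the $B$-module $\bigoplus_jP_{1,j}$. If $a=b$, put $c:=a$. If $a<b$, then $F_1$ is unique up to a scalar, and we define $c$ by writing
\begin{equation}\label{F1}
F_1=p(\alpha_1x+\alpha_2y)+\gamma z
\end{equation}
with coprime forms $\alpha_1,\alpha_2\in B_c$, with $p\in B_{a-c}$ and $\gamma\in B_{a+n}$. The triple $(a,b,c)$ does not depend on the choice of coordinates. It is the {\sl type} of $\CC$.
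\end{definition}

\begin{remark}
(A) As $\CC$ is non-degenerate, $P_{1,0}=0$ and so $a\ge1$. The kernel of $V\otimes\OO\to\GG$ is $\OO(-1)^n$. Hence $\Omega_{\PP^r}(1)|_\CC$ is an extension of $\OO(-a)\oplus\OO(-b)$ by $\OO(-1)^n$. Every such extension splits, which gives the description of $a,b$ in the introduction.

(B) The three coefficients of $F_1$ have no common zero. So $F_1$ is irreducible and $F_1,F_2$ is a regular sequence in $R$.

(C) We have $c\ge1$. Otherwise we may assume that $F_1=px+\gamma z$ with $p,\gamma$ coprime. Then $f=pf'$ and $g_1=-\gamma f'$ with $f'\in B_b$. So the subscheme $f'=0$ of length $b\ge2$ is mapped to a reduced point of $\PP^r_K$. This is impossible for a closed immersion.
\end{remark}

\begin{notation}
Let $\Gamma\subset\PP^1_K\times\LL$ be the graph of the embedding of the scheme $f=0$ in $\LL$. It has length $e$, and both projections are closed immersions on it. For $i\ge0$, $j\ge1$ let $\varepsilon(i,j)$ be the dimension of the cokernel of
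\[
B_i\otimes K[x,y]_j\longrightarrow H^0(\OO_\Gamma(i,j))\simeq (B/fB)_{i+jd}.
\]
Finally, put
\[
\delta_m:=h^1(\PP^r_K,\mathcal I_{\CC\cup\LL}(m)),\qquad h:=(a-n-1)_++(b-n-1)_+ .
\]
\end{notation}

\begin{lemma}\label{eps}
\begin{itemize}
\item[(a)] Setting $z=0$ identifies $P_{1,i}$ with the space of forms in $B_i\otimes K[x,y]_1$ which vanish on $\Gamma$. Moreover $\varepsilon(i,1)=(a-1-i)_++(b-1-i)_+$.
\item[(b)] $\varepsilon(i,j+1)\le(\varepsilon(i,j)-1)_+$.
\item[(c)] We have $\delta_m=0$ for $m\le1$, and for $m\ge2$
\[
\varepsilon(n,m-1)\le\delta_m\le\sum_{k=1}^{m-1}\varepsilon(kn,m-k).
\]
\item[(d)] For $m\ge1$ we have $H^1(\OO_{\CC\cup\LL}(m))=0$ and
\[
\dim_K(S/J)_m=m(d+1)+2-e-\delta_m .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a): A form $\eta_1x+\eta_2y$ vanishes on $\Gamma$ if and only if $f$ divides $\eta_1g_1+\eta_2g_2$. This gives the first claim. The second follows from $\dim P_{1,i}=(i+1-a)_++(i+1-b)_+$.

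(b): We may assume that $x$ has no zero on $\Gamma$. As $\Gamma$ embeds in $\LL$, the algebra $H^0(\OO_\Gamma)$ is generated by $y/x$. Divide by $x^j$ and by a form in $B_i$ without zeros on $\Gamma$. The images of the spaces $B_i\otimes K[x,y]_j$ then become an ascending chain of subspaces of $H^0(\OO_\Gamma)$ which contain $1$. If two consecutive members agree, they are stable under $y/x$, and hence equal to $H^0(\OO_\Gamma)$.

(c), (d): Consider the exact sequences
\[
0\to\OO(md-e)\to\OO_{\CC\cup\LL}(m)\to\OO_\LL(m)\to0 .
\]
They give (d), and they give $\delta_m=0$ for $m\le0$. Let $m\ge1$. The map $S_m\to H^0(\OO_\LL(m))$ is onto, and the image of $L_m$ in $R_{m,0}$ is $zR_{m-1,n}$. So $\delta_m$ is the dimension of the cokernel of $R_{m-1,n}\to B_{(m-1)d+n}$. This map respects the descending filtrations by the subspaces
\[
z^{k-1}R_{m-k,kn}\quad\text{and}\quad f^{k-1}B_{(m-k)d+kn},\qquad k=1,\dots,m .
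\]
On the last step it is bijective. On the $k$-th quotient, $k<m$, it is the map which defines $\varepsilon(kn,m-k)$. This proves (c).
\end{proof}

Statement (c) of the next result is due to Brodmann and Schenzel (cf.\ \cite[Proposition 4.1]{BS1}).

\begin{proposition}\label{union}
\begin{itemize}
\item[(a)] $\delta_2=h$ and $\reg(\CC\cup\LL)\le h+3\le e-1$.
\item[(b)] $S/J$ is Cohen--Macaulay if and only if $b\le n+1$.
\item[(c)] $I/J\simeq(S/L)(-e)$ and $\BB_{S/I}=\BB_{S/J}+XY^{e-1}(1+X)^{n+1}$.
\end{itemize}
In particular $\beta_{i,j}=0$ for $h+2<j<e-1$.
\end{proposition}

\begin{proof}
(a), (b): By Lemma \ref{eps} we have $\delta_2=\varepsilon(n,1)=h$ and $\varepsilon(kn,1)\le(h-k+1)_+$. Hence $\varepsilon(kn,m-k)\le(h-m+2)_+$ for $1\le k<m$, so that $\delta_m=0$ for $m\ge h+2$. With Lemma \ref{eps} (d) we get $\reg(\CC\cup\LL)\le h+3$. Also, all $\delta_m$ vanish if and only if $h=0$, which is (b). Finally, either $h=0$ or $h\le e-n-2$, whence $h+3\le e-1$.

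(c): Use the exact sequence $0\to\mathcal I_{\CC\cup\LL}\to\mathcal I_\CC\to\OO_\LL(-e)\to0$. As $\delta_m=0$ for $m\ge e$, it gives $I/J\simeq(S/L)(-e)$. Now $\Tor_{i+1}(I/J)$ lies in degree $i+1+e$, and $\Tor_i(J)$ in degrees $\le i+e-1$. So all connecting maps vanish.
\end{proof}

\section{Koszul Complexes of Binary Forms}

In this section $n$ is any positive integer, $1\le i\le n+1$ and $l:=n+1-i$. We write $D^i(B_l)\subset B_l^{\otimes i}$ for the space of symmetric tensors. It is dual to $\Sym^i(B_l^*)$, and $\dim D^{i-1}(B_l)=\binom n{i-1}$. The first lemma is a form of Hermite reciprocity (cf.\ \cite{AFPRW}, \cite{RS}).

\begin{lemma}\label{hermite}
There is an isomorphism $\bigwedge^iB_n\simeq D^i(B_l)$ under which the Koszul map $\bigwedge^iB_n\otimes\OO\to\bigwedge^{i-1}B_n\otimes\OO(n)$ factors as
\[
D^i(B_l)\otimes\OO\xrightarrow{\ \theta_i\ }D^{i-1}(B_l)\otimes\OO(l)\hookrightarrow\textstyle\bigwedge^{i-1}B_n\otimes\OO(n).
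\]
Here $\theta_i$ evaluates the last tensor factor, and the second map is the inclusion of a subbundle. The map $\theta_i$ is onto, with kernel $\OO(-i)^{\binom ni}$.
\end{lemma}

\begin{proof}
View $B_n^{\otimes i}$ as a space of polynomials in pairs of variables $(s_k,t_k)$, $1\le k\le i$. Antisymmetrization identifies $\bigwedge^iB_n$ with $\Delta_i\cdot D^i(B_l)$, where $\Delta_i=\prod_{j<k\le i}(s_jt_k-s_kt_j)$. Up to sign, the Koszul map substitutes $(s,t)$ for $(s_i,t_i)$. So it is $\theta_i$, followed by multiplication with $\Delta_{i-1}\prod_{j<i}(s_jt-st_j)$. This multiplication is injective at each point $(s:t)$, so its image is a subbundle of rank $\binom n{i-1}$.

The Koszul complex is an exact complex of vector bundles, and the image of its $i$-th map also has rank $\binom n{i-1}$. Hence $\theta_i$ is onto. Its kernel is the image of the next Koszul map. This is $D^i(B_{l-1})\otimes\OO(l-1-n)$ for $i\le n$, and $0$ for $i=n+1$.
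\end{proof}

The Koszul complex is locally split. So, for each coherent sheaf $\mathcal F$ on $\PP^1_K$,
\begin{equation}\label{cycles}
\text{the Koszul cycles in }\textstyle\bigwedge^{i-1}B_n\otimes H^0(\mathcal F(n))\text{ are }D^{i-1}(B_l)\otimes H^0(\mathcal F(l)).
\end{equation}
We recover a classical formula (cf.\ \cite{S}).

\begin{corollary}\label{veronese}
Let $-1\le q\le n-1$. Then the $\Sym(B_n)$-module $M(n,q):=\bigoplus_{k\ge0}B_{q+kn}$ satisfies $\BB_{M(n,q)}=\Phi_{n,q}$, where
\[
\Phi_{n,q}:=\sum_{j\ge0}(q+1-j)_+\binom njX^j+Y\sum_{j\ge0}(j-q)_+\binom n{j+1}X^j .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{hermite}, $\Tor_j(M(n,q))_{j+k}$ has dimension $\binom nj h^0(\OO(q-j))$ if $k=0$, and $\binom n{j+1}h^1(\OO(q+(k-1)n-j-1))$ if $k\ge1$. The latter number is zero for $k\ge2$.
\end{proof}

For integers $q$ and $m\ge0$ we define
\begin{equation}\label{Omega}
\Omega(i,q,m):=\begin{cases}
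m\binom n{i-1},&\text{if }q<0,\\[1mm]
\sum_{k\ge0}(-1)^k\binom{q+k}k\binom m{q+2+k}\binom{n-1-q-k}{n+1-i},&\text{if }q\ge0.
\end{cases}
\end{equation}

\begin{lemma}\label{rank}
Let $W\subset B_{q+l}$ be any subspace of codimension $m$. Then the cokernel of the map
\[
D^i(B_l)\otimes B_q\longrightarrow D^{i-1}(B_l)\otimes (B_{q+l}/W)
\]
induced by $\theta_i$ has dimension $\Omega(i,q,m)$.
\end{lemma}

\begin{proof}
The case $q<0$ is clear, so let $q\ge0$. Put $\Sigma:=\Sym(B_l^*)$. The transpose of our map is the degree $i$ part of the homomorphism of free $\Sigma$-modules
\[
\psi:\Sigma(-1)\otimes(B_{q+l}/W)^*\longrightarrow\Sigma\otimes B_q^*
\]
whose fibre at $\zeta\in B_l$ is the transpose of the multiplication $\zeta:B_q\to B_{q+l}/W$. We have to compute $\dim(\ker\psi)_i$.

Multiplication of binary forms is a finite morphism $\PP^l_K\times\PP^q_K\to\PP^{l+q}_K$. Therefore
\begin{equation}\label{inc}
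\dim\{([\zeta],[\eta])\in\PP^l_K\times\PP^q_K\mid\zeta\eta\in W\}\le l+q-m .
\end{equation}

Let $m\le q+1$. By \eqref{inc}, for general $\zeta$ the kernel of $\zeta:B_q\to B_{q+l}/W$ has dimension at most $q+1-m$. So this map is onto and $\psi$ is injective. In this case $\Omega(i,q,m)=0$, as required.

Let $m\ge q+2$. By \eqref{inc}, the maximal minors of $\psi$ define a subset of $B_l$ of codimension at least $m-q$. This is the generic value for an $m\times(q+1)$ matrix. So the Buchsbaum--Rim complex of $\psi$ is exact (cf.\ \cite[Theorem A2.10]{E}). Thus $\ker\psi$ has a free resolution whose $k$-th term is a sum of $\binom{q+k}k\binom m{q+2+k}$ copies of $\Sigma(-q-2-k)$. As $\dim\Sigma_{i-q-2-k}=\binom{n-1-q-k}{l}$, the claim follows.
\end{proof}

\section{The Linear Strand and the Cohen--Macaulay Case}

We return to the notation of Section 2. We have $S/I_0=K[x,y]\otimes M(n,0)$, so $\BB_{S/I_0}=\Phi_{n,0}$ and $I_0$ has a $2$-linear resolution. Moreover
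\begin{equation}\label{Rj}
R_{*,-j}\simeq K[x,y]\otimes M(n,n-j)(-1)\qquad\text{for }1\le j\le n+1,
\end{equation}
and $R_{*,-j}$ vanishes in degrees $\le1$ if $j>n$. So Corollary \ref{veronese} gives, for all $j\ge1$,
\begin{equation}\label{Rbetti}
\beta_{i,1}(R_{*,-j})=(n+1-j-i)_+\tbinom ni,\qquad \beta_{i,2}(R_{*,-j})=0\ \text{ if }i\le n-j .
\end{equation}

\begin{theorem}\label{linear}
For all $i\ge1$ we have
\[
\beta_{i,1}=i\tbinom n{i+1}+\big((n+2-a-i)_++(n+2-b-i)_+\big)\tbinom n{i-1}+(n+3-e-i)_+\tbinom n{i-2}.
\]
\end{theorem}

\begin{proof}
Put $G:=R_{*,-a}(-1)\oplus R_{*,-b}(-1)$ and $H:=R_{*,-e}(-2)$. The Koszul complex of the regular sequence $F_1,F_2$ gives inclusions $H\subset G$ and $G/H\subset I/I_0$. Since $I_2=J_2$, we get from \eqref{IJ} that
\[
(I/I_0)_2=zP_{1,n}=zB_{n-a}F_1\oplus zB_{n-b}F_2=(G/H)_2 .
\]
Both modules vanish in lower degrees. Computing with the Koszul complex of $V$, we see that $\Tor_i(I/I_0)_{i+2}=\Tor_i(G/H)_{i+2}$ for all $i\ge0$.

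As $H$ vanishes in degrees $\le2$, there is an exact sequence
\[
0\to\Tor_i(G)_{i+2}\to\Tor_i(G/H)_{i+2}\to\Tor_{i-1}(H)_{i+2}\to\Tor_{i-1}(G)_{i+2}.
\]
By \eqref{Rbetti}, the third space is non-zero only if $i-1\le n-e$, and then the fourth space is zero. Since $I_0$ has a $2$-linear resolution, we obtain
\[
\beta_{i+1,1}=\beta_{i+1,1}(S/I_0)+\beta_{i,1}(R_{*,-a})+\beta_{i,1}(R_{*,-b})+\beta_{i-1,1}(R_{*,-e}).
\]
Now apply \eqref{Rbetti}.
\end{proof}

\begin{theorem}\label{acm}
Let $b\le n+1$ and $i\ge1$. Then
\[
\beta_{i,2}=\big((i+a-n-1)_++(i+b-n-1)_+\big)\tbinom ni+(i+e-n-2)_+\tbinom n{i-1}.
\]
Moreover $\beta_{i,e-1}=\binom{n+1}{i-1}$, and $\beta_{i,j}=0$ for $j\ne1,2,e-1$.
\end{theorem}

\begin{proof}
Here $h=0$, so Proposition \ref{union} gives $\reg(S/J)\le2$ and the last two claims. By Lemma \ref{eps} (d), the ring $S/J$ has $h$-vector $(1,n+1,e-1)$. Comparing this with the resolution of $S/J$, we find
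\begin{align*}
\beta_{i,2}-\beta_{i+1,1}&=\tbinom{n+1}{i+2}-(n+1)\tbinom{n+1}{i+1}+(e-1)\tbinom{n+1}i\\
&=-(i+1)\tbinom n{i+2}+(2i+e-2n-2)\tbinom ni+(i+e-n-2)\tbinom n{i-1}.
\end{align*}
The second equality follows from Pascal's rule and $(k+1)\binom n{k+1}=(n-k)\binom nk$. Add the value of $\beta_{i+1,1}$ from Theorem \ref{linear}, and use $e=a+b$ and $m+(-m)_+=m_+$.
\end{proof}

\begin{corollary}\label{gens}
\begin{itemize}
\item[(a)] If $b\le r-1$, then $I$ is minimally generated by $\binom{r+1}2-d-1$ quadrics, by
\[
(r-2)\big((a-r+2)_++(b-r+2)_+\big)+(d-2r+3)_+
\]
cubics, and by one form of degree $d-r+2$.
\item[(b)] $I$ is generated by quadrics and one further form if and only if $d\le2r-3$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): Take $i=1$ in Theorems \ref{linear} and \ref{acm}.

(b): If $d\le2r-3$, then $b\le e-1\le r-2$. So (a) settles all cases with $b\le r-1$. Let $b\ge r$. Then all elements of $(J/I_0)_2$ are divisible by $F_1$. For large $k$, the element $s^{kn-b}z^kF_2\in J/I_0$ is not. So $J$ is not generated by quadrics, and we conclude by Proposition \ref{union} (c).
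\end{proof}

\section{Curves with $a\le r-1<b$}

In this section we assume that $a\le n+1$ and $b\ge n+2$. We first define the polynomials which occur in our formula. They depend only on $n,a,b,c$.

\begin{notation}\label{polys}
(A) Put
\[
c':=n+a-c,\qquad \mu:=2c-2-c',\qquad k_0:=\Big\lfloor\frac{b-n-2}{c'}\Big\rfloor,\qquad \nu:=n-b+k_0c'.
\]
Note that $c'\ge n\ge a-1\ge c-1$ and $-c'-1\le\nu\le-2$.

(B) For $q\in\mathbb Z$ with $(q,c)\ne(0,n+1)$ put
\[
\Pi_q:=\begin{cases}
Y\,\Pi_{q+c'},&\text{if }q<0,\\
\Phi_{\mu+2,q}\,(1+X)^{n-\mu},&\text{if }0\le q\le\mu,\\
(\min\{q+1,2c-1-q\})_+\,(1+X)^{n+1},&\text{if }q\ge0\text{ and }q>\mu .
\end{cases}
\]
If $c=n+1$, put
\[
\Pi_0:=1+Y\sum_{i=1}^n\Big((n+1)\tbinom{n+1}i-\tbinom{n+1}{i-1}-\tbinom{n+1}{i+1}\Big)X^i+X^{n+1}Y^2 .
\]
Observe that $\Pi_q=0$ for $q>2c-2$.

(C) Put $\sigma_0:=(\nu+c+1)_++\nu+c'+1$. For $1\le i\le n+1$ define $\sigma_i$ and $\tau_i$ by
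\begin{equation}\label{diff}
\sigma_i-\tau_i=\sigma_0\tbinom{n+1}i-(n+a)\tbinom n{i-1}
\end{equation}
together with
\begin{equation}\label{sigmatau}
\begin{cases}
\tau_i=\Omega\big(i,\ \nu+c,\ (c+i-\nu-n-2)_+\big),&\text{if }i\le n+1+\nu,\\
\sigma_i=(\nu+c'+1-i)_+\binom ni,&\text{if }i>n+1+\nu,
\end{cases}
\end{equation}
where $\Omega$ is given by \eqref{Omega}. Finally, put
\[
\Psi:=\sum_{i=0}^{n+1}\sigma_iX^i+Y\sum_{i=1}^{n+1}\tau_iX^{i-1}.
\]
\end{notation}

\begin{theorem}\label{main}
If $a\le r-1<b$, then
\begin{equation}\label{formula}
\begin{split}
\sum_{i,j}\beta_{i,j}X^iY^j=\Phi_{n,0}&+XY\Big(\Phi_{n,n-a}+Y^{k_0+1}\Psi+\sum_{j\ge2}Y^j\,\Pi_{jc+n-b}\Big)\\
&+XY^{e-1}(1+X)^{n+1}.
\end{split}
\end{equation}
\end{theorem}

The proof takes the rest of this section. We start with a normal form for \eqref{F1}.

\begin{lemma}\label{normal}
One can choose $x,y$ so that $\gamma=\lambda\alpha_2^2$ with $\lambda\in B_{c'-c}$. If $c=a$, one can take $p=1$ and $\lambda=0$.
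\end{lemma}

\begin{proof}
As $n\ge c-1$, we have $\alpha_1B_n+\alpha_2B_n=B_{n+c}$. So, by adding elements of $Z$ to $x$ and $y$, we can change $\gamma$ by any element of $pB_{n+c}$. This settles the case $c=a$.

Let $c<a$. After a linear change of $x,y$, the form $\alpha_2$ is prime to $p$. As $c'-c\ge\deg p-1$, the space $B_{c'-c}$ maps onto the sections of $\OO(c'-c)$ on the scheme $p=0$. Hence $\gamma\equiv\lambda\alpha_2^2\pmod p$ for some $\lambda\in B_{c'-c}$.
\end{proof}

\begin{notation}
Let $T:=B[u,w]$ with $\deg u=(1,-c)$ and $\deg w=(1,-c')$. With $\EE:=\OO(c)u\oplus\OO(c')w$ we have $T_{m,j}=H^0((\Sym^m\EE)(j))$. We define a map $\GG\to\EE$, and hence a homomorphism $R\to T$, by
\begin{equation}\label{param}
x\mapsto\alpha_2u,\qquad y\mapsto-\alpha_1u-\lambda\alpha_2w,\qquad z\mapsto pw .
\end{equation}
In this way $M:=T_{*,n-b}$ becomes a graded $S$-module. It vanishes in degrees $\le0$. Let $I_1\subset S$ be the preimage of $(F_1R)_{*,0}$, so that $I_0\subset I_1\subset J$.
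\end{notation}

\begin{lemma}\label{reduce}
We have $J/I_1\simeq M(-2)$ and
\[
\BB_{S/J}=\Phi_{n,0}+XY(\Phi_{n,n-a}+\BB_M).
\]
\end{lemma}

\begin{proof}
Up to sign, the $2\times2$-minors of \eqref{param} are the coefficients of $F_1$, and $F_1$ is mapped to $0$. So we have exact sequences
\[
0\to\OO(-a)\xrightarrow{F_1}\GG\to\EE\to0,\qquad 0\to\OO(-b)\xrightarrow{F_2}\EE\to\OO(d)\to0 .
\]
We take symmetric powers. As $n-a\ge-1$, we have $H^1((\Sym^{m-2}\GG)(n-a))=0$ for $m\ge 2$. So the first sequence gives
\[
R_{m-1,n}/F_1R_{m-2,n-a}\simeq T_{m-1,n}.
\]
By the second sequence, the image of $P_{m-1,n}$ in this space is $F_2T_{m-2,n-b}$. Now $(I_1/I_0)_m=F_1R_{m-1,-a}=zF_1R_{m-2,n-a}$. So \eqref{IJ} gives an isomorphism of $S$-modules $J/I_1\simeq M(-2)$.

By \eqref{Rj} we have $I_1/I_0\simeq K[x,y]\otimes M(n,n-a)(-2)$. The connecting maps $\Tor_{i+1}(I_1/I_0)\to\Tor_i(I_0)$ vanish, since the source lies in degrees $\ge i+3$ and the target in degree $i+2$. By Corollary \ref{veronese}, $\Tor_i(I_1)$ thus lies in degrees $\le i+3$, whereas $\Tor_{i+1}(J/I_1)$ lies in degrees $\ge i+4$. So the connecting maps for $I_1\subset J$ vanish too, and the formula follows.
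\end{proof}

It remains to compute the homology of the Koszul complex $\KK:=\bigwedge V\otimes M$. We give $\KK$ an additional grading, called {\sl weight}. The elements $x,y\in V$ and the variable $u$ have weight $1$, while $Z$, $B$ and $w$ have weight $0$. The differential does not raise weights, so the part $\KK_{\le1}$ of weight at most $1$ is a subcomplex.

Put $A:=B/(\alpha_1,\alpha_2)$. For $q\in\mathbb Z$ let
\[
N(q):=\bigoplus_{k\ge0}A_{q+kc'}
\]
be the $\Sym(Z)$-module, graded by $k$, on which $z\zeta\in Z$ acts as multiplication by $p\zeta$.

\begin{lemma}\label{split}
There are isomorphisms of graded vector spaces
\[
\Tor_i^S(K,M)\simeq H_i(\KK_{\le1})\oplus\bigoplus_{j\ge2}\Tor_i^{\Sym(Z)}\big(K,N(jc+n-b)\big)(-j).
\]
\end{lemma}

\begin{proof}
Let $\iota_x,\iota_y$ be the contractions of $\bigwedge V$ with the coordinates of $x,y$ in $V=Kx\oplus Ky\oplus Z$. Let $\partial_Z$ be the Koszul differential of $Z$. By \eqref{param}, the differential of $\KK$ is
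\[
\partial=\partial_0-\lambda\alpha_2w\,\iota_y,\qquad\text{where}\quad\partial_0:=\alpha_2u\,\iota_x-\alpha_1u\,\iota_y+\partial_Z .
\]
The operator $\partial_0$ is a differential which preserves weights.

On $\bigwedge V\otimes T[u^{-1}]_{*,n-b}$ consider the operator
\[
\Theta(\omega):=\frac{\lambda w}u\;x\wedge\iota_y\omega .
\]
Since $\lambda w/u$ has bidegree $(0,0)$, it preserves the homological and the internal degree. It lowers the weight by one. We have $\partial_0\Theta=\Theta\partial_0+\lambda\alpha_2w\,\iota_y$ and $\iota_y\Theta=0$. Therefore
\[
\partial(1+\Theta)=(1+\Theta)\partial_0 .
\]

The operator $\Theta$ kills all terms except those whose exterior part contains $y$ but not $x$. In weight $\ge2$, the coefficient of such a term is divisible by $u$. So $\Theta$ maps the part $\KK_{\ge2}$ of weight $\ge2$ into $\KK$. As $\Theta$ lowers weights, we get a decomposition of complexes
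\[
\KK=\KK_{\le1}\oplus(1+\Theta)\KK_{\ge2}\simeq(\KK_{\le1},\partial)\oplus(\KK_{\ge2},\partial_0).
\]

Finally, let $j\ge2$. The weight $j$ part of $(\KK,\partial_0)$ is the total complex of the Koszul complex of $Z$ on the direct sum, over $k\ge0$, of the complexes
\[
u^{j-2}w^kB_{m-2c}\longrightarrow\big(u^{j-1}w^kB_{m-c}\big)^2\longrightarrow u^jw^kB_m,\qquad m=jc+kc'+n-b .
\]
The displayed complex lies in internal degree $j+k$. It is the degree $m$ part of the Koszul complex of the regular sequence $\alpha_2,-\alpha_1$, so it resolves $A_m$. This proves the lemma.
\end{proof}

\begin{lemma}\label{finite}
Over $\Sym(Z)$ we have $\BB_{N(q)}=\Pi_q$ for all $q\in\mathbb Z$.
\end{lemma}

\begin{proof}
If $q<0$, then $N(q)$ is $N(q+c')$ shifted by one degree. So let $q\ge0$. The ring $A$ is Gorenstein of socle degree $2c-2$, and $\dim A_q=(\min\{q+1,2c-1-q\})_+$. If $q>\mu$, then $N(q)=A_q$ is annihilated by $Z$, and the claim follows.

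Let $0\le q\le\mu$ and $(q,c)\ne(0,n+1)$. We have $c'\ge c-1$, with equality only if $c=n+1$. So $q+2c'>2c-2$ and $N(q)=A_q\oplus A_{q+c'}$. Choose an isomorphism $\varphi:A_{2c-2}\to K$. As $\mu\le c-1$, we have $A_q=B_q$, and $\varphi$ identifies $A_{q+c'}$ with $B_{\mu-q}^*$. Thus $N(q)$ is obtained, through the linear map
\[
Z\to B_\mu^*,\qquad z\zeta\mapsto\big(\eta\mapsto\varphi(p\zeta\eta)\big),
\]
from the $\Sym(B_\mu^*)$-module $Q:=B_q\oplus B_{\mu-q}^*$ on which $B_\mu^*$ acts by contraction.

This linear map is onto. Indeed, let $\eta\in B_\mu$ satisfy $\varphi(p\eta B_n)=0$. Then $p\eta\in(\alpha_1,\alpha_2)$ by Gorenstein duality. As $\deg p\eta=2c-2-n<c$, we get $\eta=0$. So the kernel of our map has dimension $n-\mu$, and $\BB_{N(q)}=\BB_Q(1+X)^{n-\mu}$.

The module $Q$ depends only on $\mu$ and $q$. Apply the same description to the Gorenstein ring $B/(s^{\mu+2},t^{\mu+2})$, whose part of degree $\mu+2$ is $B_\mu^*$. It shows that $Q$ is the reduction of $M(\mu+2,q)$ modulo the regular sequence of linear forms $s^{\mu+2},t^{\mu+2}$. Hence $\BB_Q=\Phi_{\mu+2,q}$ by Corollary \ref{veronese}.

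Finally, let $q=0$ and $c=n+1$, so that $p=1$ and $c'=n$. Then $N(0)=A_0\oplus A_n\oplus A_{2n}$ is a Gorenstein quotient of $\Sym(Z)$ with Hilbert function $(1,n+1,1)$. By self-duality, its only non-zero Betti numbers outside row $1$ are $\beta_{0,0}=\beta_{n+1,2}=1$. Taking Euler characteristics of the graded parts of the Koszul complex gives row $1$.
\end{proof}

\begin{lemma}\label{low}
We have $\sum_{i,j}\dim_KH_i(\KK_{\le1})_{i+j}\,X^iY^j=Y^{k_0+1}\Psi$.
\end{lemma}

\begin{proof}
Put $U:=Kx\oplus Ky$ if $c<a$, and $U:=Kx\oplus K(y+s^nz)$ if $c=a$. The map $U\otimes\OO\to\EE$ given by \eqref{param} has determinant $-\gamma$ in the first case and $\alpha_2s^n$ in the second. In both cases the determinant is non-zero and prime to $p$. So the map is injective, its cokernel $\TT$ has length $c+c'=n+a$, and $p:\TT\to\TT(a-c)$ is an isomorphism.

Since $V=U\oplus Z$ and $M_0=0$, the complex $\KK_{\le1}$ is the total complex of the Koszul complex of $Z$ on the direct sum, over $k\ge0$, of the injective maps
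\[
U\otimes w^kB_{n-b+kc'}\longrightarrow w^kH^0(\EE(n-b+kc')).
\]
The $k$-th map lies in internal degree $k+1$. So $H_i(\KK_{\le1})=\Tor_i^{\Sym(Z)}(K,N)$, where $N$ is the sum of the cokernels.

Recall that $-c'-1\le\nu\le-2$ and $c\le c'+1$. Hence the $k$-th cokernel is $0$ for $k<k_0$, it is $H^0(\EE(\nu))$ for $k=k_0$, and it is $H^0(\TT(\nu+(k-k_0)c'))$ for $k>k_0$. We divide the $k$-th cokernel by $p^{k-k_0}$. This identifies $N$, up to a shift of degrees by $k_0+1$, with the submodule
\[
N':=H^0(\EE(\nu))\oplus\bigoplus_{k\ge1}H^0(\TT(\nu+kn))\ \subset\ \bigoplus_{k\in\mathbb Z}H^0(\TT(\nu+kn)),
\]
on which $Z\simeq B_n$ acts by ordinary multiplication. Note that $\dim N'_0=\sigma_0$.

The Koszul complex of the larger module is exact, as $\TT$ has finite length. So the Betti numbers of $N'$ lie in rows $0$ and $1$. Let $1\le i\le n+1$ and $l=n+1-i$. By \eqref{cycles}, the numbers $\beta_{i,0}(N')$ and $\beta_{i-1,1}(N')$ are the dimensions of the kernel and the cokernel of
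\[
\rho:D^i(B_l)\otimes H^0(\EE(\nu))\longrightarrow D^{i-1}(B_l)\otimes H^0(\TT(\nu+l)).
\]
Apart from $\beta_{0,0}(N')=\sigma_0$ there are no other Betti numbers, since there are no non-zero cycles in homological degree $n+1$. Comparing source and target of $\rho$ gives \eqref{diff}. It remains to check \eqref{sigmatau}.

Let $i>n+1+\nu$, that is, $\nu+l<0$. Then $H^0(\EE(\nu+l))\to H^0(\TT(\nu+l))$ is injective. By Lemma \ref{hermite} we get $\ker\rho\simeq H^0(\EE(\nu-i))^{\binom ni}$. As $\nu+c-i\le c-n-2<0$, this space has dimension $(\nu+c'+1-i)_+\binom ni$.

Let $i\le n+1+\nu$, that is, $\nu+l\ge0$. Then
\[
H^0(\TT(\nu+l))=(uB_{\nu+c+l}\oplus wB_{\nu+c'+l})\big/(U\otimes B_{\nu+l}).
\]
We have $\nu+c'-i\ge c'-n-1\ge-1$, so $H^1(\OO(\nu+c'-i))=0$. By Lemma \ref{hermite}, the space $D^i(B_l)\otimes wB_{\nu+c'}$ therefore maps onto $D^{i-1}(B_l)\otimes wB_{\nu+c'+l}$. Modulo $w$, the image of $U$ is spanned by $\alpha_1u$ and $\alpha_2u$. Hence the cokernel of $\rho$ is that of
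\[
D^i(B_l)\otimes B_{\nu+c}\longrightarrow D^{i-1}(B_l)\otimes A_{\nu+c+l}.
\]
As $\nu+c+l\ge c$, we have $\dim A_{\nu+c+l}=(c+i-\nu-n-2)_+$. We conclude by Lemma \ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{C}]
Lemmas \ref{split}, \ref{finite} and \ref{low} give
\[
\BB_M=Y^{k_0+1}\Psi+\sum_{j\ge2}Y^j\,\Pi_{jc+n-b}.
\]
Now \eqref{formula} follows from Lemma \ref{reduce} and Proposition \ref{union} (c). Together with Theorems \ref{linear} and \ref{acm}, this covers all curves with $a\le r-1$. Finally, $d\le3r-3$ means that $a+b\le2r-1$, and this forces $a\le r-1$.
\end{proof}

\section{Curves of Degree $\ge3r-2$}

We first show that the scheme $\Gamma$ can be prescribed. We call a set of $e\ge4$ points in $\PP^1_K\times\PP^1_K$ {\sl admissible} if both projections are injective on it.

\begin{lemma}\label{exist}
Let $n\ge2$. Each admissible set of $e$ points is the scheme $\Gamma$ of a curve of maximal regularity of degree $d=e+n$ in $\PP^{n+2}_K$.
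\end{lemma}

\begin{proof}
Let $f\in B_e$ vanish at the first coordinates of the points. By interpolation, choose $g_1,g_2\in B_d$ such that at each zero of $f$ the pair $(g_1,g_2)$ is non-zero and represents the second coordinate. The space $fB_n+Kg_1+Kg_2$ has dimension $n+3$ and no base points.

Let $\LL$ be the line defined by $fB_n$. Away from the zeros of $f$, the subspace $fB_n$ separates points and tangent vectors, and the image avoids $\LL$. The zeros of $f$ go to distinct points of $\LL$. As they are simple, the map is unramified there. So we get a smooth curve of degree $d$ with the $e$-secant line $\LL$. Its regularity is at least $e$, and hence maximal.
\end{proof}

\begin{remark}\label{occur}
(A) All types with $1\le c\le a<b$ and $a+b=e$ occur. To see this, choose coprime $\alpha_1,\alpha_2\in B_c$. Take an admissible set with $b+c$ points on the curve $\alpha_1x+\alpha_2y=0$ and $a-c$ points off it. A form in $B_i\otimes K[x,y]_1$ has degree $i+c$ on this rational curve. If $i<b$ and the form vanishes on our set, it is therefore divisible by $\alpha_1x+\alpha_2y$, and the quotient vanishes at the other $a-c$ points. By Lemma \ref{eps} (a) the type is $(a,b,c)$.

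(B) A general admissible set has $\varepsilon(i,1)=(e-2i-2)_+$, and hence $a=\lfloor e/2\rfloor$. So, by Proposition \ref{union} (b), the scheme $\CC\cup\LL$ is arithmetically Cohen--Macaulay for all $\CC$ of degree $d$ exactly if $d\le2r-2$, and for some $\CC$ of degree $d$ exactly if $d\le3r-4$.
\end{remark}

\begin{theorem}\label{sharp}
Let $r\ge4$ and $d\ge3r-2$. There are two curves of maximal regularity and degree $d$ in $\PP^r_K$ which are both of type $(\lfloor e/2\rfloor,\lceil e/2\rceil,\lfloor e/2\rfloor)$ and whose Hilbert functions differ in degree $d-3r+5$. In particular, their graded Betti numbers differ.
\end{theorem}

\begin{proof}
We have $e\ge2n+4$. For the stated type, $h=e-2n-2\ge2$. Put $m:=h+1=d-3r+5$. As $m<e$, we have $I_m=J_m$. By Lemma \ref{eps} (d) it suffices to find one curve of this type with $\delta_m>0$ and one with $\delta_m=0$.

For the first curve, take an admissible set $\Gamma$ on the curve $D\simeq\PP^1_K$ given by $(s:t)=(x^2:y^2)$. For $j\ge1$, restriction to $D$ maps $B_i\otimes K[x,y]_j$ onto $K[x,y]_{2i+j}$, and it is bijective for $j=1$. Hence
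\[
\varepsilon(i,j)=(e-1-2i-j)_+ .
\]
By Lemma \ref{eps} we get $a=\lfloor e/2\rfloor$ and $\delta_m\ge\varepsilon(n,h)=1$.

If $e$ is even, then $c=a$ by definition. If $e=2a+1$, then $F_1|_{z=0}$ restricts to a non-zero form of degree $e$ on $D$, so it cuts out exactly $\Gamma$. If $p$ had a zero, then $\Gamma$ would contain a fibre of the first projection of $D$. Such a fibre has length $2$, contrary to admissibility. So $c=a$.

For the second curve, take a general admissible set. Then $a=\lfloor e/2\rfloor$ by Remark \ref{occur} (B). If $e$ is odd, the form $F_1|_{z=0}$ varies algebraically, up to a scalar, on the open set of configurations with this value of $a$. Its two coefficients are coprime for the first curve, and hence in general. So again $c=a$.

General points impose the maximal possible number of conditions on each of finitely many given linear systems. Therefore
\[
\varepsilon(kn,m-k)=\big(e-(kn+1)(m-k+1)\big)_+\qquad\text{for }1\le k\le m-1 .
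\]
The function $k\mapsto(kn+1)(m-k+1)$ is concave. Its value at $k=m-1$ exceeds its value at $k=1$ by $(m-2)(n-1)\ge0$. So its minimum on our range is
\[
(n+1)m=e+n(h-1)-1\ge e .
\]
Thus $\delta_m=0$ by Lemma \ref{eps} (c).
\end{proof}

\begin{remark}
The first curve in this proof has $\delta_{h+1}\ne0$. So it attains the bound $\reg(\CC\cup\LL)\le h+3$ of Proposition \ref{union} (a).
\end{remark}

\section{Some Examples}

The diagrams below are obtained by evaluating our formulas. The entry in column $i$ and row $j$ is $\beta_{i,j}$, and the rows which are not displayed vanish.

\begin{example}
Let $r=5$. For the type $(1,3,1)$ with $d=7$ and the type $(1,5,1)$ with $d=9$ we get
\[
\begin{array}{|c|ccccc|}\hline
&1&2&3&4&5\\\hline
1&7&8&3&0&0\\
2&0&6&8&3&0\\
3&1&4&6&4&1\\\hline
\end{array}
\qquad
\begin{array}{|c|ccccc|}\hline
&1&2&3&4&5\\\hline
1&6&8&3&0&0\\
2&2&4&0&0&0\\
3&1&4&10&6&1\\
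5&1&4&6&4&1\\\hline
\end{array}
\]
These agree with the diagrams which Brodmann and Schenzel found by computer for the curves of maximal regularity in \cite[Examples 7.1 and 7.2]{BS2}.
\end{example}

\begin{example}
The invariant $c$ cannot be omitted from Theorem \ref{C}, even if $d\le 3r-3$. Let $r=5$ and $d=11$. The types $(2,6,2)$ and $(2,6,1)$ both occur by Remark \ref{occur} (A), and they have the same restricted tangent bundle. In both cases $k_0=0$ and $\nu=-3$. Formula \eqref{formula} gives, in this order,
\[
\begin{array}{|c|ccccc|}\hline
&1&2&3&4&5\\\hline
1&5&5&0&0&0\\
2&1&0&1&0&0\\
3&3&17&23&12&2\\
4&0&0&0&0&0\\
7&1&4&6&4&1\\\hline
\end{array}
\qquad
\begin{array}{|c|ccccc|}\hline
&1&2&3&4&5\\\hline
1&5&5&0&0&0\\
2&2&3&1&0&0\\
3&0&3&7&3&0\\
4&1&4&6&4&1\\
7&1&4&6&4&1\\\hline
\end{array}
\]
\end{example}

\end{document}
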